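\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\nn}{\mathsf N}
\newcommand{\ep}{\epsilon}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{Cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[The Exact Resolution Limit for Truncated Riesz Transforms]{The Exact Resolution Limit for Truncated Riesz Transforms and the Linearized Calder\'on Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

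\begin{abstract}
We determine which oscillations of a function can be recovered from its truncated Riesz transform at a given noise level. The result holds in every dimension $n\ge2$, for every Lipschitz set that is observed from its mirror image in a hyperplane or sphere. The recoverable wave packets fill the unit ball bundle of a Finsler metric, dilated in proportion to the logarithm of the signal-to-noise ratio. The metric comes from an extremal plurisubharmonic function on the Lie ball. We also obtain Weyl laws for the exponentially small singular values, and the exact asymptotics of the modulus of stability and of the logarithm of the cost of approximation. The same theorems hold for the fractional Laplacian and, with no symmetry assumption, for the linearized Calder\'on problem on any Lipschitz set compactly contained in a ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega,W\subset\R^n$ be bounded open Lipschitz sets with disjoint closures, and let $R=(R_1,\dots,R_n)$ be the Riesz transform. The operator $L^2(\Omega)\ni g\mapsto Rg|_W$ is injective and compact. It is a basic model for the uniqueness and approximation phenomena of nonlocal equations \cite{DSV,GSU}. R\"uland \cite{R} proved that, for some $C,\sigma>0$,
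\begin{equation}\label{eq:old}
\|g\|_{L^2(\Omega)}\le e^{C(1+F^\sigma)}\|Rg\|_{L^2(W)},\qquad F=\|g\|_{H^1(\Omega)}/\|g\|_{L^2(\Omega)},
\end{equation}
together with a dual bound for the cost of approximation. Behind such estimates lies a more precise question:
\begin{itemize}
\item[Q:] \emph{At a given noise level, at which positions, in which directions and up to which frequencies is $g$ determined by the data?}
\end{itemize}
The following is known.
\begin{itemize}
\item[(a)] For $n=1$ there are sharp asymptotics for singular values and singular functions. They come from commuting differential operators and Riemann--Hilbert problems \cite{KT,BKT}. See \cite{APS} for the resulting stability estimates.
\item[(b)] For $n\ge2$ there are logarithmic stability estimates for many nonlocal operators \cite{R,RS,GR}, and entropy arguments show that the logarithm is necessary \cite{RS2,KRS}. These works bound the size of the instability but do not identify the threshold in Q.
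\item[(c)] For Calder\'on's problem, logarithmic stability \cite{A} and exponential instability \cite{M} are classical. Depth dependent resolution is studied for instance in \cite{AS}. Recent work treats singular value counts \cite{SJ} and sharp Lipschitz constants on special subspaces \cite{X}.
\end{itemize}
In this article we answer Q for three families of operators in dimensions $n\ge2$.

\subsection{Main results and ideas}
Throughout, $\Omega\subset\R^n$ is a nonempty bounded open Lipschitz set, $\|\cdot\|$ is the norm of $L^2(\Omega)$ or of the data space, and $B$ is the unit ball.

Let $\theta$ be the reflection in a hyperplane or sphere $\Sigma$. If $\Ob$ lies strictly on one side of $\Sigma$ and $\Omega^*=\theta(\Omega)$ is bounded, we call $(\Omega,\Omega^*)$ a \emph{mirror pair}. Any two balls with disjoint closures form a mirror pair, as do any two such intervals on the line. We consider the following operators $T$ on $L^2(\Omega)$. Each comes with a number $\gamma$ and a map $\Phi$.
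\begin{itemize}
\item[(A)] \emph{Riesz transforms.} $Tg=Rg|_{\Omega^*}\in L^2(\Omega^*)^n$ for a mirror pair. Here $\gamma=2$, and $\Phi$ is a M\"obius map of the side of $\Sigma$ containing $\Omega$ onto $B$.
\item[(B)] \emph{Fractional Laplacians.} $Tg=(|\cdot|^{-\beta}*g)|_{\Omega^*}\in L^2(\Omega^*)$ with $\beta>n-2$, and $\gamma,\Phi$ as in (A). For $\beta=n+2s$ with non-integer $s>0$, this is a multiple of $(-\Delta)^sg|_{\Omega^*}$.
\item[(C)] \emph{The linearized Calder\'on problem.} Here $\Ob\subset B$, $\gamma=1$ and $\Phi=\mathrm{id}$. The datum $Tg$ is the derivative of the Dirichlet-to-Neumann map at conductivity $1$, that is, the form $\int_\Omega g\,\nabla u\cdot\nabla v$ on harmonic functions in $B$. It is measured in the Hilbert--Schmidt norm on $L^2(\partial B)$.
\end{itemize}

\subsubsection{The resolution limit}
The \emph{Lie ball} $\LL\subset\C^n$ is the open unit ball of the complex norm
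\[
\nn(x+iy)=\big(|x|^2+|y|^2+2|x\wedge y|\big)^{1/2}.
\]
Put $K=\Phi(\Ob)$ and let
\[
U(z)=\sup\{v(z): v\text{ plurisubharmonic on }\LL,\ v\le1,\ v|_K\le0\}.
\]
Then $V=U\circ\Phi$ is defined in a complex neighbourhood of $\Ob$. It does not depend on the choice of $\Phi$, since M\"obius maps of $B$ extend to automorphisms of $\LL$. We will show that
\[
\delta(x,y)=\lim_{\ep\downarrow0}\ep^{-1}V(x+i\ep y),\qquad x\in\Omega,
\]
is a continuous family of norms in $y$. We set
\[
p(x,\xi)=\sup\{\xi\cdot y:\delta(x,y)\le1\},\qquad
\kappa=\sup\{p(x,\xi):x\in\Omega,\ |\xi|=1\}.
\]

Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $T$. Let $\Pi_t$ be the orthogonal projection of $L^2(\Omega)$ onto the singular functions with $\sigma_k\ge e^{-\gamma t}$. Its range is the part of the unknown that is visible at noise level $e^{-\gamma t}$. We test it on the wave packets
\[
\varphi_{x,\xi}(a)=(t/\pi)^{n/4}e^{it\xi\cdot(a-x)-t|a-x|^2/2},
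\]
restricted to $\Omega$.

\begin{thm}[Resolution limit]\label{thm:res}
Let $T$ be as in \textup{(A)}, \textup{(B)} or \textup{(C)}. For every compact set $Z\subset\Omega\times\R^n$ disjoint from $\{p=1\}$ there are $c,C>0$ such that for all $t\ge1$ and $(x,\xi)\in Z$
\begin{align*}
\|(1-\Pi_t)\varphi_{x,\xi}\|&\le Ce^{-ct}\quad\text{if }p(x,\xi)<1,\\
\|\Pi_t\varphi_{x,\xi}\|&\le Ce^{-ct}\quad\text{if }p(x,\xi)>1.
\end{align*}
\end{thm}

Thus $-\log|T|$ behaves like a first order operator with symbol $\gamma p(x,\xi)$, although $T$ has an analytic kernel.

\subsubsection{Singular values}
Let $\capa(K,\LL)=\int(dd^cU)^n$ be the Bedford--Taylor capacity, where $dd^c=2i\partial\bar\partial$.

\begin{thm}[Weyl laws]\label{thm:weyl}
For the same operators,
\[
\lim_{k\to\infty}\frac{-\log\sigma_k}{k^{1/n}}=2\pi\gamma\Big(\frac{n!}{\capa(K,\LL)}\Big)^{1/n}.
\]
Moreover, for every $\chi\in C_c^\infty(\Omega)$,
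\[
\lim_{t\to\infty}t^{-n}\tr(\chi\Pi_t)=(2\pi)^{-n}\iint_{\{p<1\}}\chi(x)\,dx\,d\xi.
\]
\end{thm}

\subsubsection{Stability and cost of approximation}
Let $\mathcal S=\{h\in H_0^1(\Omega):\|\nabla h\|\le1\}$ and $\|g\|_{-1}=\sup_{h\in\mathcal S}|\langle g,h\rangle|$. The modulus of stability and the cost of approximation are
\begin{align*}
\omega(\eta)&=\sup\{\|g\|_{-1}:\|g\|\le1,\ \|Tg\|\le\eta\},\\
\mathcal C(\ep)&=\sup_{h\in\mathcal S}\inf\{\|f\|:\|T^*f-h\|\le\ep\}.
\end{align*}

\begin{thm}\label{thm:sharp}
For the same operators,
\[
\lim_{\eta\downarrow0}\omega(\eta)\log(1/\eta)=\lim_{\ep\downarrow0}\ep\log\mathcal C(\ep)=\gamma\kappa.
\]
Moreover, $\|g\|\le e^{(\gamma\kappa+o(1))F}\|Tg\|$ as $F\to\infty$, uniformly over $g\in H_0^1(\Omega)$ with $\|\nabla g\|\le F\|g\|$.
\end{thm}

For balls the symbol is an elliptic integral. After a M\"obius transformation, the next formula covers (A) and (B) for any two balls, and (C) for any ball compactly contained in $B$.

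\begin{prop}\label{prop:ball}
If $\Omega=rB$ with $0<r<1$ and $\Phi=\mathrm{id}$, then
\[
p(x,\xi)=\int_r^1\left(\frac{|x\wedge\xi|^2}{s^2}+\frac{(r^2-|x|^2)(1-r^2|x|^2)}{(s^2-r^2)(1-r^2s^2)}\,|\xi|^2\right)^{1/2}ds.
\]
\end{prop}

\subsubsection{Main ideas}
A chain of three balls inequalities, as in \cite{R}, loses a fixed fraction of the exponent at each step. We avoid this loss by working in $\C^n$. After reflection, the Riesz kernel is positive definite; this is the inversion positivity of Frank and Lieb \cite{FL}. By the Faraut--Kor\'anyi expansion \cite{FK}, its reproducing kernel space consists essentially of all holomorphic functions on $\LL$. The function $U$ then controls the problem from both sides. It bounds the growth of visible functions, and it serves as a weight in H\"ormander's estimates when we construct them.

To match the two bounds we need the first order behaviour of $U$ along $\Omega$. We obtain it by deforming $K$ into itself. Derivatives of extremal functions along $\R^n$ go back to Bedford and Taylor \cite{BT} and Baran \cite{Ba}, and $\delta$ is a relative version of the Baran metric. The first limit in Theorem \ref{thm:weyl} is reduced to the solution of Kolmogorov's width problem, which is due to Zakharyuta and Nivoche; see \cite{N,BN}.

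\subsection{Scope}
Estimate \eqref{eq:old} holds for all pairs of sets and also for variable coefficients. We do not obtain exact asymptotics in that generality: in (A) and (B) the shape of $\Omega$ is arbitrary, but the reflection is essential to the proof. In (C) only the linearized problem is treated.

\subsection{Organization of the article}
Section \ref{sec:ext} studies $U$. Section \ref{sec:abs} proves the three theorems for an abstract class of operators, and Section \ref{sec:real} shows that this class contains (A), (B) and (C). Proposition \ref{prop:ball} is proved in Section \ref{sec:ball}.

\section{Quantitative Estimates for Holomorphic Functions}\label{sec:ext}

In this section and the next, $\Phi$ is any real analytic diffeomorphism from a neighbourhood of $\Ob$ into $B$. It extends biholomorphically to a complex neighbourhood of $\Ob$. We abbreviate plurisubharmonic by psh.

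\subsection{The extremal function}
Put $r_0=\max_K\nn<1$ and $\rho=(\nn-r_0)/(1-r_0)$. If $r_0<r<1$ and $v$ is psh on $r\LL$ with $v\le1$ and $v|_K\le0$, then
\begin{equation}\label{eq:glue}
v\le\frac{1-r_0}{r-r_0}\,U\quad\text{on }r\LL.
\end{equation}
Indeed, $\max\{\frac{r-r_0}{1-r_0}v,\rho\}$, continued by $\rho$ outside $r\LL$, competes in the definition of $U$.

\begin{prop}\label{prop:U}
\begin{itemize}
\item[(a)] $U$ is continuous and psh, and $\{U=0\}=K$.
\item[(b)] There is a continuous family of norms $\delta(x,\cdot)$ such that $V(x+iy)=\delta(x,y)+o(|y|)$ as $y\to0$, locally uniformly in $x\in\Omega$.
\item[(c)] We have $0<\kappa<\infty$. For each $\kappa'>\kappa$, the inequality $V(x+iy)\ge|y|/\kappa'$ holds in a complex neighbourhood of $\Ob$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: Continuity.} The function $|y|$ is a competitor. So is a small positive multiple of $\operatorname{dist}(x_0,K)^2-\Re\,(z-x_0)\cdot(z-x_0)$, for real $x_0\notin K$. Hence $U\ge|y|$, and $U>0$ off $K$.

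Every point of $K$ lies in a small closed parallelepiped $Q\subset K$. In suitable real affine coordinates, $Q=[0,1]^n$ and $\{\max|z_j|<2\}\subset\LL$. Let $\varpi$ be the harmonic measure of the circle in $\{|\zeta|<2\}\setminus[0,1]$. The maximum principle, applied in one variable at a time, gives $U(z)\le\sum_j\varpi(z_j)$. So the upper regularization of $U$ vanishes on $K$. On a bounded convex domain this implies that $U$ is psh and continuous \cite[Section 4.5]{Kl}. The same bound shows that $U\le C|y|$ near each point of the real interior $K^\circ$.

\emph{Step 2: Deformations.} Let $X$ be a polynomial map with $\nn(X)\le M$ on $\LL$, and suppose that $\mathrm{id}+sX$ maps $K$ into $K$. It maps $(1-Ms)\LL$ into $\LL$. For small $s>0$, \eqref{eq:glue} therefore gives
\begin{equation}\label{eq:deform}
U(z+sX(z))\le(1+Cs)U(z),\qquad z\in(1-Ms)\LL,
\end{equation}
where $C$ depends only on $M$ and $r_0$.

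Fix $x_0\in K^\circ$. A Lipschitz set has a continuous, uniformly inward pointing vector field. Thus there are $\eta>0$, a compact neighbourhood $S\not\ni x_0$ of $\partial K$, and a continuous $X_0:S\to\R^n$ such that
\[
x+sv\in K^\circ\quad\text{for }x\in K\cap S,\quad|v-X_0(x)|\le\eta,\quad0<s\le\eta.
\]
By approximating $X_0/|x-x_0|^2$ on $S$, we find a real polynomial map $X$ with $|X-X_0|\le\eta/2$ on $S$, $X(x_0)=0$ and $DX(x_0)=0$. There is then $s_0>0$ such that $\mathrm{id}+s(X+A)$ maps $K$ into $K^\circ$, for all $0<s\le s_0$ and all real affine maps $A$ with $|A|\le\eta/2$ on $K$.

Let $z=x+i\ep y$ and $z'=x'+i\ep y'\ne z$, where $\frac12\le|y|\le2$. Suppose that
\[
s:=C_0(|x-x'|+|y-y'|)\le s_0.
\]
The equation $z+s(X+A)(z)=z'$ reads
\[
A(x)=\frac{x'-x}{s}-\Re X(z),\qquad (DA)y=\frac{y'-y}{s}-\frac{\Im X(z)}{\ep}.
\]
Both right hand sides are $O(C_0^{-1}+|z-x_0|)$. So an allowed $A$ exists if $C_0$ is large and $z$ is close to $x_0$. By \eqref{eq:deform} and Step 1, $U(z')-U(z)\le Cs\ep$. Hence the functions
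\[
U_\ep(x,y)=\ep^{-1}U(x+i\ep y)
\]
are locally bounded and locally Lipschitz on $K^\circ\times(\R^n\setminus0)$, uniformly for small $\ep$.

\emph{Step 3: Existence of the derivative.} For $0\le\chi\in C_c^\infty(K^\circ)$, put $\mu(y)=\int U(x+iy)\chi(x)\,dx$. Since $U$ is psh, for every real unit vector $e$ we have, in the sense of distributions,
\[
(e\cdot\nabla_y)^2\mu\ge-\int U(x+iy)\,(e\cdot\nabla)^2\chi(x)\,dx\ge-C.
\]
Thus $\mu+C|y|^2$ is convex near $0$, and it vanishes at $0$. It follows that $\mu(\ep y)/\ep$ converges to a sublinear function of $y$. Since $\chi$ is arbitrary, all subsequential limits of $U_\ep$ agree and are sublinear in $y$. The limit is even because $U(\bar z)=U(z)$, and it is at least $|y|$. As $\Phi(x+iy)=\Phi(x)+iD\Phi(x)y+O(|y|^2)$, this proves (b) and $0<\kappa<\infty$.

\emph{Step 4: The lower bound up to the boundary.} By duality, $\delta(x,y)\ge|y|/\kappa$. With $X$ from Step 2, put $\psi_s=\Phi^{-1}\circ(\mathrm{id}+sX)\circ\Phi$. This map is real on real points, sends $\Ob$ to a compact subset of $\Omega$, and has derivative $I+O(s)$. Fix a small $s>0$. For $z$ sufficiently close to $\Ob$, \eqref{eq:deform} and (b) give
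\[
(1+Cs)V(z)\ge V(\psi_s(z))\ge\frac{1-s}{\kappa}|\Im\psi_s(z)|\ge\frac{1-Cs}{\kappa}|\Im z|,
\]
with $C$ independent of $s$. This proves (c).
\end{proof}

\subsection{Propagation of smallness and approximation}
We write $\OO$ for spaces of holomorphic functions. The next two lemmas describe the same rate of growth from above and from below.

\begin{lem}\label{lem:growth}
Let $\mathcal B\subset\OO(\LL)$ be locally uniformly bounded, and let $\ep>0$ and $r<1$. There is $C$ such that for all $t\ge0$ and $F\in e^t\mathcal B$ with $\|F\|_{L^2(K)}\le1$,
\[
|F|\le Ce^{t(U+\ep)}\quad\text{on }r\LL.
\]
\end{lem}

\begin{proof}
We may assume $t\ge1$. By Cauchy's estimates on complex lines through $0$, a Taylor polynomial $P$ of degree $d\le Ct$ satisfies $|F-P|\le1$ on $K$. The set $K$ is a union of parallelepipeds $Q$ whose volumes are bounded below. Expansion in Legendre polynomials gives
\[
\sup_Q|P|\le(d+1)^n|Q|^{-1/2}\|P\|_{L^2(Q)}.
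\]
Hence $\sup_K|F|\le Ct^n$. Now apply \eqref{eq:glue} on $r'\LL$ to $t^{-1}\log(|F|/(C_{r'}t^n))$, with $r'<1$ sufficiently close to $1$.
\end{proof}

\begin{lem}\label{lem:dbar}
Let $\phi$ and $w$ be holomorphic in a complex neighbourhood $\mathcal N$ of $\Ob$. Assume that $w\ne0$ on $\Ob$ and
\begin{equation}\label{eq:sub}
\Re\phi<V\quad\text{on }\mathcal N\setminus\Ob.
\end{equation}
Then there are $r>1$, $c,C>0$ and functions $F_t\in\OO(r\LL)$, $t\ge1$, with
\[
\sup_\Omega|w\,F_t\circ\Phi-e^{t\phi}|\le Ce^{-ct},\qquad\sup_{r\LL}|F_t|\le Ce^{(1-c)t}.
\]
The constants are uniform over compact subsets of $\OO(\mathcal N)$ consisting of such $\phi$.
\end{lem}

\begin{proof}
Shrink $\mathcal N$ so that $w\neq0$, $V\le\frac12$ and $\Phi$ is biholomorphic there. Put $f=(e^{t\phi}/w)\circ\Phi^{-1}$, and take $\chi\in C_c^\infty(\Phi(\mathcal N))$ equal to $1$ near $K$. Define
\[
v=(1-\ep)\max\{(1-\ep)U,\rho\}\ \text{ on }\LL,\qquad v=(1-\ep)\rho\ \text{ elsewhere}.
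\]
This function is continuous and psh on $\C^n$, and it vanishes on $K$. By \eqref{eq:sub}, for small $\ep,c>0$ we have $\Re\phi\circ\Phi^{-1}\le v-2c$ on $\supp\bar\partial\chi$. Choose $r>1$ with $v\le1-\ep/2$ on $r^2\LL$.

H\"ormander's theorem \cite[Theorem 4.4.2]{H}, on the bounded convex domain $r^2\LL$, gives a solution of $\bar\partial u=f\bar\partial\chi$ with
\[
\int|u|^2e^{-2tv}\le C\int|f\bar\partial\chi|^2e^{-2tv}\le Ce^{-4ct},
\]
where $C$ is independent of $t$. Put $F_t=\chi f-u$. In a fixed neighbourhood of $K$, the function $u$ is holomorphic and $v\le c$. The mean value inequality gives $|u|\le Ce^{-ct}$ on $K$, which is the first estimate. Also $\|F_t\|_{L^2(r^2\LL)}\le Ce^{(1-\ep/2)t}$. This gives the second estimate after decreasing $c$.
\end{proof}

\section{Applications: Resolution, Invertibility and Approximation}\label{sec:abs}

\subsection{A class of operators}

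\begin{defi}\label{def:type}
A bounded operator $G\ge0$ on $L^2(\Omega)$ is \emph{admissible} if there are real analytic functions $w_\pm$, defined and zero-free near $\Ob$, such that
\[
\{w_-F\circ\Phi:F\in\OO(\overline\LL)\}\subset\ran G^{1/2}\subset\{w_+F\circ\Phi:F\in\OO(\LL)\}.
\]
A bounded operator $T$ from $L^2(\Omega)$ to a Hilbert space has \emph{type $\gamma$} if there are admissible $G_0,G_1$ such that for all $\ep\in(0,1)$ and $\|g\|=1$
\begin{equation}\label{eq:type}
c\|G_0^{1/2}g\|^\gamma\le\|Tg\|\le C_\ep\|G_1^{\gamma/2}g\|^{1-\ep}.
\end{equation}
\end{defi}

An admissible $G$ is injective, because polynomials are dense in $L^2(K)$. We give $\HH=\ran G^{1/2}$ the norm $\|G^{1/2}f\|_\HH=\|f\|$. By the closed graph theorem, the induced maps $\HH\to\OO(\LL)$ and $H^\infty(r\LL)\to\HH$, $r>1$, are continuous. In particular $G$ is compact, and operators of type $\gamma$ are compact and injective.

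By Lemma \ref{lem:growth}, in a fixed complex neighbourhood of $\Ob$,
\begin{equation}\label{eq:growth}
|f|\le C_\ep e^{t(V+\ep)}\quad\text{whenever }\|f\|\le1,\ \|f\|_\HH\le e^t.
\end{equation}
Since $V$ is continuous and vanishes on $\Ob$, Cauchy's estimates then give
\begin{equation}\label{eq:interp}
\|f\|_{C^1(\Ob)}\le C_\ep\|f\|^{1-\ep}\|f\|_\HH^\ep.
\end{equation}

In the rest of this section we prove the three theorems for every $T$ of type $\gamma$. Let $P_t$ be the spectral projection of $G_1$ for the interval $[e^{-2t},\infty)$. Then \eqref{eq:growth} applies to the unit ball of $\ran P_t$.

\begin{lem}\label{lem:two}
\begin{itemize}
\item[(a)] If $\phi$ satisfies \eqref{eq:sub}, then $\|(1-\Pi_t)e^{t\phi}\|\le Ce^{-ct}$, uniformly over compact families of such $\phi$.
\item[(b)] For every $\lambda>1$ we have $\|\Pi_t(1-P_{\lambda t})\|\le Ce^{-ct}$.
\end{itemize}
\end{lem}

\begin{proof}
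By Lemma \ref{lem:dbar}, $e^{t\phi}=G_0^{1/2}f+O(e^{-ct})$ with $\|f\|\le Ce^{(1-c)t}$. A unit vector $g\perp\ran\Pi_t$ satisfies $\|G_0^{1/2}g\|\le Ce^{-t}$ by \eqref{eq:type}. Hence $|\langle e^{t\phi},g\rangle|\le Ce^{-ct}$, which is (a). For (b), choose $\ep$ small in
\[
\|\Pi_t(1-P_{\lambda t})\|\le e^{\gamma t}\|T(1-P_{\lambda t})\|\le C_\ep e^{\gamma t(1-(1-\ep)\lambda)}.\qedhere
\]
\end{proof}

\subsection{The resolution limit}

\begin{proof}[Proof of Theorem \ref{thm:res}]
All choices below are locally uniform in $(x,\xi)$, so it suffices to treat one point.

\emph{Step 1: The case $p(x,\xi)<1$.} The phase $\phi(z)=i\xi\cdot(z-x)-\frac12(z-x)\cdot(z-x)$ satisfies
\[
\Re\phi(a+ib)=-\xi\cdot b+\tfrac12|b|^2-\tfrac12|a-x|^2.
\]
By Proposition \ref{prop:U}(b) there is $0<\eta<\operatorname{dist}(x,\partial\Omega)$ such that
\[
V(a+ib)>|\xi\cdot b|+\tfrac12|b|^2\quad\text{for }|a-x|\le\eta,\ 0<|b|\le\eta.
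\]
For $|a-x|\ge\eta$ and small $|b|$ we have $\Re\phi<0\le V$. Thus \eqref{eq:sub} holds, and Lemma \ref{lem:two}(a) applies.

\emph{Step 2: The case $p(x,\xi)>1$.} Choose $\lambda>1$ and $y\in\R^n$ with $\xi\cdot y>\lambda\delta(x,y)$. By Lemma \ref{lem:two}(b), it suffices to bound
\[
\langle f,\varphi_{x,\xi}\rangle=(t/\pi)^{n/4}\int_\Omega fe^{t\tilde\phi}\,da,\qquad
\tilde\phi(z)=-i\xi\cdot(z-x)-\tfrac12(z-x)\cdot(z-x),
\]
for unit vectors $f\in\ran P_{\lambda t}$. Take $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $x$, such that $\xi\cdot y\ge\lambda\delta(a,y)+2c$ for $a\in\supp\zeta$. By Stokes' theorem we may move the integration to the contour $z=a-i\tau\zeta(a)y$. For a small fixed $\tau>0$, Proposition \ref{prop:U}(b) gives on this contour
\[
\lambda V+\Re\tilde\phi\le-c\tau\zeta(a)-\tfrac12|a-x|^2\le-c'<0.
\]
Now \eqref{eq:growth}, with $\lambda\ep<c'/2$, shows that the integral is exponentially small.
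\end{proof}

\subsection{Singular values}
For a domain $D\supset K$, let $d_k(D)$ be the Kolmogorov width of the unit ball of $H^\infty(D)$ in $C(K)$, taken over subspaces of dimension less than $k$. We use the following theorem, in the form given in \cite[Theorem 1.1]{BN}. If $D$ is strictly hyperconvex and $K$ is not pluripolar, then
\begin{equation}\label{eq:kolm}
\lim_{k\to\infty}\frac{-\log d_k(D)}{k^{1/n}}=2\pi\Big(\frac{n!}{\capa(K,D)}\Big)^{1/n}.
\end{equation}
Both hypotheses hold for our $K$ and $D=r\LL$, $r>r_0$.

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
\emph{Step 1: The global law.} The capacity $\capa(K,r\LL)$ is continuous in $r$. To see this, let $r_0<r'<r$ and $a=(r'-r_0)/(r-r_0)$, and let $U^r$ be the extremal function of $K$ in $r\LL$. Then $\{U^r<a\}\subset r'\LL$, and the extremal function of $K$ in $\{U^r<a\}$ is $U^r/a$. Therefore
\[
\capa(K,r\LL)\le\capa(K,r'\LL)\le a^{-n}\capa(K,r\LL).
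\]

Let $G$ be admissible, let $E$ be its spectral subspace for $[e^{-2t},\infty)$, and put $N=N_G(t)=\dim E$. If $w_+F\circ\Phi\in E$ and $r_0<r<1$, then $\sup_{r\LL}|F|\le C_re^t\sup_K|F|$. The $N$th width of a ball in an $N$-dimensional subspace equals its radius. Hence
\[
d_N(r\LL)\ge e^{-t}/C_r\qquad(r_0<r<1).
\]
Next let $r>1$ and $\|F\|_{H^\infty(r\LL)}\le1$. The component $f$ of $w_-F\circ\Phi$ orthogonal to $E$ satisfies $\|f\|_\HH\le C_r$ and $\|f\|\le C_re^{-t}$. By \eqref{eq:interp},
\[
d_{N+1}(r\LL)\le C_{r,\ep}e^{-(1-\ep)t}\qquad(r>1).
\]
Using \eqref{eq:kolm} and letting $r\to1$ and $\ep\to0$, we obtain
\[
N_G(t)\sim\frac{\capa(K,\LL)}{(2\pi)^nn!}\,t^n.
\]
By \eqref{eq:type} and the min-max principle, $N_{G_0}(t-C)\le\tr\Pi_t\le N_{G_1}(\lambda t)$ for each $\lambda>1$ and all large $t$. So $\tr\Pi_t$ has the same asymptotics, which is the first claim.

\emph{Step 2: The local law.} For $f\in L^2(\Omega)$, extended by zero, put
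\[
d\mu_f=(t/2\pi)^n|\langle f,\varphi_{x,\xi}\rangle|^2dx\,d\xi.
\]
By Plancherel's theorem, the $x$-marginal of $\mu_f$ is $|f|^2*(t/\pi)^{n/2}e^{-t|\cdot|^2}$. We sum over an orthonormal basis of $\ran\Pi_t$, which has $O(t^n)$ elements. This gives
\[
t^{-n}\tr(\chi\Pi_t)=(2\pi)^{-n}\iint\chi(x)\|\Pi_t\varphi_{x,\xi}\|^2dx\,d\xi+o(1).
\]
On $\{|\xi|\le M\}$ we pass to the limit by Theorem \ref{thm:res} and dominated convergence. It remains to show that, for a large fixed $M$,
\[
\mu_f(\supp\chi\times\{|\xi|>M\})\to0
\]
uniformly over unit vectors $f\in\ran\Pi_t$.

By Lemma \ref{lem:two}(b) we may instead take $f$ in the unit ball of $\ran P_{2t}$. By the formula for the marginal, we may replace $f$ by $\tilde\chi f$, where $\tilde\chi\in C_c^\infty(\Omega)$ equals $1$ near $\supp\chi$. Shift the contour as above, with $y=\xi/|\xi|$ and a fixed $\zeta$ that equals $1$ near $\supp\chi$ and is supported where $\tilde\chi=1$. This yields $|\langle\tilde\chi f,\varphi_{x,\xi}\rangle|\le Ce^{-ct}$ for all $x\in\supp\chi$ and $|\xi|>M$. So the region $M<|\xi|\le e^{ct/n}$ contributes $o(1)$. The remaining region does too, since by Plancherel's theorem and \eqref{eq:interp}
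\[
\int|\xi|^2d\mu_{\tilde\chi f}\le C\|\tilde\chi f\|_{H^1}^2\le C_\ep e^{\ep t}\quad\text{for every }\ep>0.\qedhere
\]
\end{proof}

\subsection{Stability and approximation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: Upper bounds.} Let $\kappa'>\kappa$. By Proposition \ref{prop:U}(a) and (c), the phases $i\xi\cdot z$ with $|\xi|\le1/\kappa'$ satisfy \eqref{eq:sub} in a common neighbourhood of $\Ob$.

Extend $h\in\mathcal S$ by zero and split its Fourier transform at frequency $t/\kappa'$. The high frequency part has norm at most $\kappa'/t$. The low frequency part is a superposition of the waves $e^{it\xi\cdot x}$, $|\xi|\le1/\kappa'$, with total mass at most $Ct^{n/2}$. Lemma \ref{lem:two}(a) therefore gives
\begin{equation}\label{eq:jackson}
\sup_{h\in\mathcal S}\|(1-\Pi_t)h\|\le\frac{\kappa+o(1)}{t}.
\end{equation}
We can write $\Pi_th=T^*f$ with $\|f\|\le Ce^{\gamma t}$. The choice $t=\kappa'/\ep$ yields $\limsup\ep\log\mathcal C(\ep)\le\gamma\kappa'$.

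If $\|g\|\le1$ and $\|Tg\|\le\eta$, then $\|\Pi_tg\|\le e^{\gamma t}\eta$. Hence
\[
\|g\|_{-1}\le Ce^{\gamma t}\eta+\frac{\kappa+o(1)}t.
\]
The choice $\gamma t=\log(1/\eta)-2\log\log(1/\eta)$ gives the upper bound for $\omega$.

Finally, let $g\in H_0^1(\Omega)$ with $\|\nabla g\|\le F\|g\|$, and take $t=\kappa'F$. For large $F$, \eqref{eq:jackson} gives $\|g\|\le C\|\Pi_tg\|\le Ce^{\gamma\kappa'F}\|Tg\|$.

\emph{Step 2: Lower bounds.} Let $0<\kappa''<\kappa'<\kappa$. There is a point $(x,\xi)$ with $p(x,\xi)>1$ and $|\xi|<1/\kappa'$. With $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $x$, put
\[
g=(1-\Pi_t)\varphi_{x,\xi},\qquad h=\frac{\chi\varphi_{x,\xi}}{\|\nabla(\chi\varphi_{x,\xi})\|}\in\mathcal S.
\]
Then $\|g\|\le1$ and $\|Tg\|\le e^{-\gamma t}$. The denominator equals $t(|\xi|+o(1))$. By Theorem \ref{thm:res}, $|\langle g,h\rangle|\ge\kappa'/t$ for all large $t$. Thus $\omega(e^{-\gamma t})\ge\kappa'/t$.

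If $\|T^*f-h\|\le\ep$, then pairing with $g$ gives $\kappa'/t\le\ep+e^{-\gamma t}\|f\|$. For $t=\kappa''/\ep$ we obtain $\mathcal C(\ep)\ge c\ep e^{\gamma\kappa''/\ep}$. Letting $\kappa''\uparrow\kappa$ completes the proof.
\end{proof}

\section{Realization of the Operators on the Lie Ball}\label{sec:real}

We now show that (A) and (B) have type $2$, and that (C) has type $1$. This completes the proofs of Theorems \ref{thm:res}--\ref{thm:sharp}.

\subsection{Kernels on the Lie ball}
Put
\[
D(z,w)=1-2z\cdot\bar w+(z\cdot z)\,\overline{w\cdot w}.
\]
For integers $m=(m_1,m_2)$ with $m_1\ge m_2\ge0$, let $\mathcal P_m$ consist of the polynomials $(z\cdot z)^{m_2}u(z)$, where $u$ is harmonic and homogeneous of degree $m_1-m_2$. They have degree $|m|=m_1+m_2$. The spaces $\mathcal P_m$ form an orthogonal decomposition of the Bergman space of $\LL$. Let $E_m$ be their reproducing kernels.

The Faraut--Kor\'anyi formula \cite{FK} states that, locally uniformly on $\LL\times\LL$,
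\begin{equation}\label{eq:FK}
D^{-\nu}=\sum_ma_m(\nu)E_m,\qquad
a_m(\nu)=|\LL|\,\frac{(\nu)_{m_1}(\nu-\frac{n-2}2)_{m_2}}{(n)_{m_1}(\frac{n+2}2)_{m_2}},
\end{equation}
where $(\nu)_k$ is the rising factorial. For $n=2$, the domain $\LL$ is the bidisc in the variables $z_\pm=z_1\pm iz_2$. In that case $D=(1-z_+\overline{w_+})(1-z_-\overline{w_-})$, and \eqref{eq:FK} is the binomial series.

If $\nu>(n-2)/2$, the coefficients satisfy
\begin{equation}\label{eq:poly}
c(1+|m|)^{-C}\le a_m\le C(1+|m|)^C.
\end{equation}

\begin{lem}\label{lem:kernel}
Let $k=\sum a_mE_m$, where $a_0\ge0$ and \eqref{eq:poly} holds for $m\ne0$. Let $w$ be positive and real analytic near $\Ob$. Then the operator on $L^2(\Omega)$ with kernel $w(x)w(y)k(\Phi x,\Phi y)$ is admissible.
\end{lem}

\begin{proof}
The reproducing kernel space $\HH(k)$ consists of the sums $\sum F_m$, $F_m\in\mathcal P_m$, with $\sum\|F_m\|_{L^2(\LL)}^2/a_m<\infty$. Here $F_0=0$ if $a_0=0$. By \eqref{eq:poly}, such sums converge on $\LL$.

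For $F\in\OO(\overline\LL)$, the norms $\|F_m\|_{L^2(\LL)}$ decay exponentially. So $\HH(k)$ contains $\OO(\overline\LL)$ if $a_0>0$, and it contains $(z\cdot z)\OO(\overline\LL)$ in any case. The operator in question is $JJ^*$, where $J:\HH(k)\to L^2(\Omega)$ is given by $JF=wF\circ\Phi$. Since $\ran(JJ^*)^{1/2}=\ran J$, we may take $w_+=w$. We take $w_-=w$ if $a_0>0$, and $w_-=w|\Phi|^2$ if $a_0=0$. The latter choice requires $0\notin K$, \emph{which we include as a hypothesis of the lemma when $a_0=0$.}
\end{proof}

\subsection{Fractional Laplacians and Riesz transforms}
After a similarity, a mirror pair is in one of three positions. In each, the stated identity is a direct computation.
\begin{itemize}
\item[(i)] $\Sigma=\partial B$, $\Ob\subset B\setminus\{0\}$ and $\Phi=\mathrm{id}$. Then $|\theta x-y|^2=|x|^{-2}D(x,y)$.
\item[(ii)] $\Sigma=\partial B$, $\Ob\cap\overline B=\emptyset$ and $\Phi=\theta$. Then $|\theta x-y|^2=|y|^2D(\Phi x,\Phi y)$.
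\item[(iii)] $\Sigma=\{x_1=0\}$, $\Ob\subset\{x_1>0\}$ and $\Phi(x)=2\frac{x+e_1}{|x+e_1|^2}-e_1$. Then
\[
|\theta x-y|^2=\tfrac14|x+e_1|^2|y+e_1|^2D(\Phi x,\Phi y).
\]
\end{itemize}
Let $T_\beta$ be the operator in (B). By these identities and Lemma \ref{lem:kernel} with $k=D^{-\beta/2}$,
\begin{equation}\label{eq:Tb}
(T_\beta g)\circ\theta=b\,G_{(\beta)}g,
\end{equation}
where $G_{(\beta)}$ is admissible and $b$ is smooth and positive on $\Ob$. For unit $g$ we have $\|G_{(\beta)}g\|\ge\|G_{(\beta)}^{1/2}g\|^2$. So $T_\beta$ has type $2$.

On $\Omega^*$, the Riesz transform $Rg$ is a nonzero multiple of $\nabla T_{n-1}g$. By \eqref{eq:Tb} and \eqref{eq:interp},
\[
\|Rg\|_{L^2(\Omega^*)}\le C\|G_{(n-1)}g\|_{C^1(\Ob)}\le C_\ep\|G_{(n-1)}g\|^{1-\ep}\quad\text{for }\|g\|=1.
\]
This is the upper bound in \eqref{eq:type}. For the lower bound, it suffices to find a bounded vector field $Y$ on $\Omega$ such that the operator
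\[
g\mapsto Y\cdot(\nabla T_{n-1}g)\circ\theta
\]
dominates an admissible operator as a quadratic form. Write $a_m=a_m(\frac{n-1}2)$.

In case (i), $|\theta x-y|^{1-n}=|x|^{n-1}\sum a_mE_m(x,y)$. The $m$th term is homogeneous of degree $-(n-1+|m|)$ in $\theta x$. So $Y=-|x|^{1-n}\theta x$ produces the kernel
\[
\sum(n-1+|m|)\,a_mE_m(x,y).
\]
In case (ii), $Y=|x|^{1-n}\theta x$ produces in the same way the kernel
\[
|x|^{1-n}|y|^{1-n}\sum|m|\,a_mE_m(\Phi x,\Phi y).
\]
Here $0\notin K$, because $\Omega$ is bounded. Lemma \ref{lem:kernel} applies to both kernels.

In case (iii) we use M.~Riesz's formula for the light cone \cite[Chapter VII]{FKb}. For $\beta>n-2$ it gives, with $c_\beta>0$,
\[
|\theta x-y|^{-\beta}=c_\beta\int_{\mu>|\xi'|}e^{-\mu(x_1+y_1)+i\xi'\cdot(x'-y')}(\mu^2-|\xi'|^2)^{(\beta-n)/2}\,d\mu\,d\xi'.
\]
The field $Y=e_1$ produces an integral of the same form, with density
\[
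c_{n-1}\,\mu\,(\mu^2-|\xi'|^2)^{-1/2}\ge c_{n-1}.
\]
So the operator dominates a positive multiple of the one with kernel $|\theta x-y|^{-n}$, which is admissible. Hence (A) has type $2$.

\subsection{The linearized Calder\'on problem}
Let $(u_j)$ be real homogeneous harmonic polynomials that form an orthonormal basis of $L^2(\partial B)$, with normalized measure. Since $2\nabla u_j\cdot\nabla u_k=\Delta(u_ju_k)$, we have
\[
\ran(T^*T)^{1/2}=\ran T^*=\Big\{\Delta\sum c_{jk}u_ju_k\Big|_\Omega:c\in\ell^2\Big\}=\Delta\HH(P^2)|_\Omega.
\]
Here $P$ is the extended Poisson kernel
\[
P(z,w)=\sum_ju_j(z)\overline{u_j(w)}=\big(1-(z\cdot z)\,\overline{w\cdot w}\big)D(z,w)^{-n/2}.
\]
It is a positive definite holomorphic kernel on $\LL$, so $\HH(P^2)\subset\OO(\LL)$.

Write $k\succeq k'$ if $k-k'$ is positive semidefinite. This implies $\HH(k)\supset\HH(k')$. For $n\ge3$, the zonal kernels $Z_l$ satisfy
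\[
P=\sum_lZ_l\succeq\sum_l\frac{n-2}{2l+n-2}Z_l=D^{-(n-2)/2}.
\]
Schur's product theorem gives $P^2\succeq D^{-(n-2)}$. For $n=2$ we have $P\succeq(1-z_\pm\overline{w_\pm})^{-1}$, and hence $P^2\succeq D^{-1}$. In both cases the exponent exceeds $(n-2)/2$, so $\HH(P^2)\supset\OO(\overline\LL)$.

By Malgrange's theorem \cite{Ma}, a nonzero constant coefficient operator is surjective on the holomorphic functions of a convex domain. Thus $\Delta\OO(\overline\LL)=\OO(\overline\LL)$. It follows that $T^*T$ is admissible, and $T$ has type $1$.

\section{The Symbol of a Ball}\label{sec:ball}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
We construct a competitor for $U$, and a holomorphic curve on which it is extremal. By continuity and symmetry, we may assume that $x$ and $\xi$ lie in the $(e_1,e_2)$-plane, that $x\cdot\xi>0$, and that $\ell:=x_2\xi_1-x_1\xi_2>0$.

\emph{Step 1: A competitor.} Put $b=r^2$, $w_0=|x|^2$ and $q(w)=(w-b)(w-1/b)$. Define $a\in(0,b)$ by
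\[
S(w)^2:=\ell^2-|\xi|^2q(w_0)\frac{w}{q(w)}=\ell^2\,\frac{(w-a)(w-1/a)}{q(w)}.
\]
Since $S(w_0)^2=-(x\cdot\xi)^2<0$, we have $a<w_0<b$. Let $\mathbb D$ be the unit disc. On $\mathbb D\setminus[a,b]$ take the branch with $S(0)=\ell$, and set
\[
H(w)=\Re\int_b^w\frac{S(\zeta)}{2\zeta}\,d\zeta.
\]
The function $S$ is imaginary on both sides of $[a,b]$, real on the unit circle, and positive on $(0,a)\cup(b,1)$. So $H$ is single valued, vanishes on $[a,b]$, is negative on $(0,a)$, and equals a constant $\tau$ on the circle. Substituting $\zeta=s^2$ shows that $\tau$ is the integral in the proposition.

The normal derivatives of $H$ on both sides of $(a,b)$ equal $|S|/(2w)>0$. Hence $\psi=H-\frac\ell2\log|w|$ is subharmonic in $\mathbb D$, harmonic off $[a,b]$, and at most $\tau$. With $z_\pm=z_1\pm iz_2$, define
\[
v(z)=\ell\log|z_+|+\psi(z\cdot z).
\]
On $\LL$ we have $|z_+|<1$ and $|z\cdot z|<1$, so $v$ is psh and $v\le\tau$. On $K$ we have $v(z)\le H(|z|^2)\le0$. Thus $v\le\tau U$. Expansion at $x$ gives
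\[
\lim_{\ep\downarrow0}\frac{v(x+i\ep y)}\ep=\frac{(x\cdot\xi)|x\cdot y|-\ell(x_1y_2-x_2y_1)}{|x|^2}\ge\xi\cdot y,
\]
with equality if $x\cdot y\ge0$. Therefore $\xi\cdot y\le\tau\delta(x,y)$ for all $y$, that is, $p(x,\xi)\le\tau$.

\emph{Step 2: An extremal curve.} Let $A$ be harmonic in $\mathbb D\setminus[a,b]$, with boundary values $\frac12\log w$ on $[a,b]$ and $0$ on the circle. Then $\frac12\log|w|\le A<0$. With a local harmonic conjugate $A^*$, define $z(w)\in\LL$ by
\[
z_+=e^{A+iA^*},\qquad z_-=w/z_+,\qquad z_3=\dots=z_n=0.
\]
Different branches differ by real rotations, which preserve $U$ and $v$. Moreover, $v(z(w))=\ell A+\psi$ is harmonic. So $(\tau U-v)(z(w))$ is a well defined, nonnegative subharmonic function on $\mathbb D\setminus[a,b]$.

This function tends to $0$ at the circle, where $v\to\tau$. It also tends to $0$ at $[a,b]$, where $z(w)$ approaches $K$ and $v\to0$. Hence it vanishes identically.

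By Schwarz reflection, $z(w)$ extends holomorphically across $w_0$ from the upper half disc, and it is real for real $w$. After a rotation, $z(w_0)=x$. The vector $y=z'(w_0)$ is real, and $z\cdot z=w$ gives $2x\cdot y=1$. Evaluate $\tau U=v$ at $z(w_0+i\ep)$, divide by $\ep$, and use Proposition \ref{prop:U}(b). This gives $\tau\delta(x,y)=\xi\cdot y$, so $p(x,\xi)\ge\tau$.
\end{proof}

\end{document}
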